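# Junta theorems for quantum Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanaro and Osborne conjectured quantum analogues of the junta theorems of Nisan–Szegedy and of Friedgut. We prove that a Hermitian unitary of degree $d$ on $K$-level sites acts nontrivially on at most $K^{O(d^2)}$ sites. Thus every unitary of bounded degree is exactly a junta of bounded size. For qubits this gives degree $\Omega(\sqrt{\log n})$, where $\Omega(\log n)$ is conjectured. We also settle the Friedgut problem. The direct analogue is false, as are the analogues of Bourgain's junta theorem and of Talagrand's influence inequality. However, some set of $e^{O(\mathrm{Inf}(A)/\varepsilon)}$ qubits always *meets* all but $\varepsilon$ of the nonconstant Pauli weight. The inequality behind this contains the recent quantum KKL theorem as a special case.

## 1. Introduction

Let $\tau$ be the normalized trace on $M_K(\mathbb C)^{\otimes n}$ and let $\|A\|_2^2=\tau(A^*A)$. Fix a Hermitian orthonormal basis $\sigma_0=I,\sigma_1,\dots,\sigma_{K^2-1}$ of $M_K(\mathbb C)$. For qubits ($K=2$) take the Pauli matrices $I,X,Y,Z$. Write
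$$A=\sum_s\hat A(s)\sigma_s,\qquad \sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n},$$
and put $\operatorname{supp}s=\{j:s_j\ne0\}$ and $|s|=|\operatorname{supp}s|$.

The *degree* of $A$ is $\max\{|s|:\hat A(s)\neq0\}$. Its influences and variance are
$$\mathrm{Inf}_j(A)=\sum_{s_j\ne0}|\hat A(s)|^2,\qquad \mathrm{Inf}(A)=\sum_j\mathrm{Inf}_j(A),\qquad \mathrm{Var}(A)=\sum_{s\ne0}|\hat A(s)|^2.$$
Site $j$ is *active* if $\mathrm{Inf}_j(A)>0$. A *quantum Boolean function* is an operator with $A=A^*$ and $A^2=I$. Logarithms are natural.

Montanaro and Osborne [MO, §§11–12] conjectured analogues of three classical theorems for these operators.

**KKL.** Jiao, Lin, Luo and Zhou [JLLZ] recently proved this conjecture. For nonconstant quantum Boolean functions on qubits they showed
$$\mathrm{Var}(A)\,\log\frac1{\max_j\mathrm{Inf}_j(A)}\le 2^{11}\,\mathrm{Inf}(A).\tag{1}$$

**Nisan–Szegedy.** A classical Boolean function of degree $d$ depends on at most $d2^{d-1}$ variables [NS]. The quantum conjecture is that $n$ active qubits force degree $\Omega(\log n)$.

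The classical proof uses the fact that nonzero influences are at least $2^{1-d}$. This already fails for $\cos\theta\, Z\otimes I+\sin\theta\, X\otimes Z$. Noncommutative Bohnenblust–Hille inequalities [HCP, VZ, DG] show that bounded operators of low degree are *close* to juntas, but the junta size diverges as the error tends to zero. I know of no earlier bound on the number of active qubits in terms of $d$ alone.

**Friedgut.** A classical Boolean function $f$ is $\varepsilon$-close to a function of $e^{O(\mathrm{Inf}(f)/\varepsilon)}$ variables [Fr]. Rouzé, Wirth and Zhang [RWZ] proved a quantum version in which the junta size also depends on the total $L_1$ influence. That quantity is not controlled by $\mathrm{Inf}(A)$. Blecher, Gao and Xu [BGX] raise the related question of a quantum version of Bourgain's theorem [Bo], which says that Boolean functions with sufficiently small Fourier tails are close to juntas.

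### Results

Put $\lambda=K+1$ and $\Lambda=4\lambda$.

**Theorem 1.** A quantum Boolean function of degree at most $d$ on $K$-level sites has at most $F(d):=\Lambda^{4d^2+15d}$ active sites.

**Corollary 2.** A unitary of degree at most $d$ has at most $F(d+1)$ active sites. A Hermitian operator of degree at most $d$ with $m$ distinct eigenvalues has at most $mF(md)$ active sites.

Theorem 1 settles the existence of a quantum Nisan–Szegedy bound, but **it does not reach the conjectured order $2^{O(d)}$**. Remark 9 proves that order for block-transversal operators. Exponential growth is necessary: put $A_0=1$ and $A_d=3^{-1/2}\sum_{a=1}^3\sigma_a\otimes A_{d-1}^{(a)}$, with the three copies on disjoint qubits. This ternary-tree operator [JKMN] is a quantum Boolean function of degree $d$ with $(3^d-1)/2$ active qubits.

The next two theorems concern qubits.

**Theorem 3.** Let $A$ be a quantum Boolean function, $J\subseteq[n]$ and $0<\beta<1$. If $\mathrm{Inf}_j(A)\le\beta$ for all $j\notin J$, then
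$$\sum_{\substack{s\ne0\\ \operatorname{supp}s\,\cap J=\emptyset}}\hat A(s)^2\le\frac{70}{\log(1/\beta)}\sum_{j\notin J}\mathrm{Inf}_j(A).\tag{2}$$
Consequently, for each $0<\varepsilon\le1$ there is a set $J$ of at most $e^{71\,\mathrm{Inf}(A)/\varepsilon}$ qubits for which the left side is at most $\varepsilon$.

The case $J=\emptyset$ gives (1). The new point is that nothing is assumed about the qubits in $J$. The classical tribes function shows that the exponential dependence on $\mathrm{Inf}(A)$ is necessary. The two natural strengthenings of Theorem 3 are both false.

**Theorem 4.**

(a) For every $n\ge2$ there is a traceless quantum Boolean function $A$ on $n+1$ qubits with
$$\mathrm{Inf}(A)=2,\qquad \sum_{|s|>m}\hat A(s)^2\le \frac1{m!}\quad\text{for all }m,$$
such that $\|A-B\|_2^2>1/3$ for every operator $B$ with at most $n/2$ active qubits.

(b) Over traceless quantum Boolean functions, the infimum of $\sum_j\mathrm{Inf}_j(A)/\log(e/\mathrm{Inf}_j(A))$ is $0$.

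Part (a) refutes the direct analogues of the Friedgut and Bourgain theorems. Part (b) refutes the analogue of Talagrand's inequality $\mathrm{Var}(f)\le C\sum_j\mathrm{Inf}_j(f)/\log(e/\mathrm{Inf}_j(f))$ for Boolean $f$ [Ta].

### Method

We follow the scheme Defant and Galicer [DG] use for Bohnenblust–Hille inequalities. One scalarizes site by site, at a cost exponential in the degree and independent of the number of sites. One then decouples, so that an estimate for linear forms applies. Our scalarization uses product states, as in [HCP, VZ].

Two further ingredients make use of the exact equation $A^2=I$. One is a reverse Schwarz inequality for the scalarization. The other is a rescaling that removes the effect of arbitrarily small coefficients. Playing lower tail bounds against hypercontractivity goes back to [DFKO].

## 2. Scalarization and decoupling

Let $\psi=\bigotimes_j\psi_j$, where the $\psi_j$ are independent uniformly random unit vectors in $\mathbb C^K$. Define
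$$f_B(\psi)=\langle\psi,B\psi\rangle .$$
For traceless $B$ on one site, the standard moment formulas give
$$\mathbb Ef_B=0,\qquad \|f_B\|_2^2=\|B\|_2^2/\lambda,\qquad |f_B|\le\sqrt K\|B\|_2\le\lambda\|f_B\|_2.\tag{3}$$
Hence, on any number of sites,
$$\mathbb Ef_B=\tau(B),\qquad \|f_B\|_2^2=\sum_s\lambda^{-|s|}|\hat B(s)|^2.\tag{4}$$

Let $N_t=\bigotimes_j\big(t\,\mathrm{id}+(1-t)\mathbb E_{\psi_j}\big)$. It multiplies $f_{\sigma_s}$ by $t^{|s|}$. For $0\le t\le1$ it is positive and contracts every $L_q$.

**Lemma 5.** Let $B$ be Hermitian of degree at most $m$. Then
$$f_B^2\le f_{B^2}\le N_{1/\lambda}\big[(N_\lambda f_B)^2\big]\quad\text{pointwise},\tag{5}$$
and $\|N_\lambda f_B\|_q\le\Lambda^m\|f_B\|_q$ for every $q\ge1$.

*Proof.* The first inequality is Cauchy–Schwarz.

For the second, consider one site and an arbitrary complex matrix $B=bI+C$ with $C$ traceless. Splitting $B\psi$ into its components along and orthogonal to $\psi$ gives
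$$\|B\psi\|^2\le|f_B|^2+\|C\psi\|^2\le|f_B|^2+K\|C\|_2^2 .$$
On the other hand, by (3),
$$\begin{aligned}N_{1/\lambda}|N_\lambda f_B|^2&=\tfrac1\lambda|b+\lambda f_C|^2+\big(1-\tfrac1\lambda\big)\big(|b|^2+\lambda\|C\|_2^2\big)\\&=|f_B|^2+K|f_C|^2+K\|C\|_2^2 .\end{aligned}$$
So for fixed $\psi$, the positive semidefinite Hermitian form $B\mapsto\|B\psi\|^2$ is dominated by the form $B\mapsto (N_{1/\lambda}|N_\lambda f_B|^2)(\psi)$. On several sites, both forms are tensor products of the one-site forms. Domination between positive semidefinite forms is preserved by tensor products. This proves (5).

Finally, $t\mapsto N_tf_B$ is an $L_q$-valued polynomial of degree at most $m$, with norm at most $\|f_B\|_q$ on $[0,1]$. Chebyshev's extremal inequality, applied after a norming functional, bounds its norm at $t=\lambda$ by $(4\lambda)^m\|f_B\|_q$. ∎

Let $x$ be a standard Gaussian vector independent of $\psi$. Let $\mathcal P_m$ be the space of functions $\sum_\mu x^\mu f_{C_\mu}(\psi)$ with $C_\mu$ Hermitian and $|\mu|+\deg C_\mu\le m$. The next lemma is standard hypercontractivity; see [OD, Ch. 9–11].

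**Lemma 6.** For $u\in\mathcal P_m$ and $q\ge2$,
$$\|u\|_q\le(\Lambda\sqrt q/2)^m\|u\|_2,\qquad \|u\|_2\le\Lambda^{2m}\|u\|_1 .$$

*Proof.* Put $\rho=1/(2\lambda\sqrt q)$. Let $\xi=f_C$ with $C$ traceless Hermitian on one site. Let $\xi'$ be an independent copy and $\epsilon$ an independent random sign. For real $a$, Jensen's inequality, the two-point inequality and (3) give
$$\|a+\rho\xi\|_q\le\|a+\rho\epsilon(\xi-\xi')\|_q\le\big(a^2+4q\rho^2\lambda^2\|\xi\|_2^2\big)^{1/2}=\|a+\xi\|_2 .$$
The Ornstein–Uhlenbeck operator with parameter $\rho$ is also a contraction from $L_2$ to $L_q$. These bounds tensorize by Minkowski's inequality, so $\|u\|_q\le\rho^{-m}\|u\|_2$. For the second claim, take $q=4$ and use $\|u\|_2\le\|u\|_1^{1/3}\|u\|_4^{2/3}$. ∎

Write $x^S=\prod_{j\in S}x_j$ and $\partial_T=\prod_{j\in T}\partial/\partial x_j$. The decoupling step uses the Maurey–Pisier rotation.

**Lemma 7.** Let $g(x)=\sum_{|S|=r}c_Sx^S$ with real coefficients and $r\ge1$. For every even integer $q\ge2$,
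$$\Big\|\sum_{T\ne\emptyset}(\partial_Tg)^2\Big\|_{q/2}\le\frac{3r^22^r}{q}\,\|g\|_q^2 .$$

*Proof.* Let $y$ be an independent copy of $x$. Taylor expansion gives
$$\sum_{T\neq\emptyset}(\partial_Tg(x))^2\le\sum_T|T|\,(\partial_Tg(x))^2=\mathbb E_y|\nabla g(x+y)|^2 .$$
By Jensen's inequality and homogeneity, the left side of the lemma is at most $2^{r-1}\big\||\nabla g|\big\|_q^2$.

The map $\theta\mapsto g(x\cos\theta+y\sin\theta)$ is an $L_q$-valued trigonometric polynomial of degree at most $r$, with constant norm $\|g\|_q$. Bernstein's inequality at $\theta=0$ gives
$$\gamma_q\big\||\nabla g|\big\|_q=\|y\cdot\nabla g(x)\|_q\le r\|g\|_q,$$
where $\gamma_q$ is the $L_q$ norm of a standard Gaussian. Since $\gamma_q^q=(q-1)!!\ge(q/2)!\ge(q/2e)^{q/2}$, we have $\gamma_q^2\ge q/6$. ∎

## 3. Proof of Theorem 1

The main step shows that the top-degree terms cannot contain a large disjoint family, however small their coefficients are.

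**Proposition 8.** Let $1\le r\le d$, and let $V$ be a disjoint union of $r$-element sets $M_1,\dots,M_k$. For each $r$-element set $S\subseteq V$, let $P_S$ be a Hermitian operator of degree at most $d-r$ on a fixed, possibly empty, set of sites. Suppose that every $P_{M_i}$ is nonzero, and that
$$\sum_{S\subset U,\ |S|=r}P_SP_{U\setminus S}=0\qquad\text{for all }U\subseteq V\text{ with }|U|=2r.\tag{6}$$
Then $k\le d\,\Lambda^{4d^2+14d}$.

*Proof.* **Step 1: rescaling.** For $t\in\mathbb R^V$ put $t(S)=\sum_{j\in S}t_j$. The hypotheses are unchanged if each $P_S$ is replaced by $c\,e^{t(S)/2}P_S$ with $c>0$. As in Gurvits's capacity method [Gu], consider
$$\phi(t)=\log\sum_Se^{t(S)}\|P_S\|_2^2-\frac1k\sum_{j\in V}t_j .$$
The logarithm is at least $t(M_i)+\log\|P_{M_i}\|_2^2$ for each $i$. Averaging over $i$ shows that $\phi$ is bounded below. Therefore $\phi(t)+k^{-1}\sqrt{1+|t|^2}$ has a minimizer, and there $|\nabla\phi|\le1/k$. After rescaling by this $t$ and normalizing, we may assume
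$$\sum_S\|P_S\|_2^2=1,\qquad w_j:=\sum_{S\ni j}\|P_S\|_2^2\le\frac2k,\qquad\sum_jw_j=r.\tag{7}$$

**Step 2: the Wick square is small.** Put $P(x)=\sum_Sx^SP_S$ for $x\in\mathbb R^V$, and write
$$P(x)^2=\sum_{\mu\in\{0,1,2\}^V}x^\mu Q_\mu .$$
By (6), $Q_\mu=0$ unless some $\mu_j$ equals $2$. For a standard Gaussian vector $y$, define $H(x)=\mathbb E_yP(x+iy)^2$. Expanding in two ways gives
$$H(x)=\sum_\mu \mathrm{He}_\mu(x)\,Q_\mu=\sum_{T\subseteq V}(-1)^{|T|}(\partial_TP(x))^2.\tag{8}$$
Here $\mathrm{He}_\mu(x)=\mathbb E_y(x+iy)^\mu$ are the Hermite polynomials. They are orthogonal, with $\|\mathrm{He}_\mu\|_2^2=\mu!$.

Set $h=f_{H(x)}\in\mathcal P_{2d}$ and $u_j=f_{(\partial_jP(x))^2}\in\mathcal P_{2d-2}$. The function $u_j$ is nonnegative and has mean $w_j$ by (4). Lemma 6 gives $\|u_j\|_2\le\Lambda^{4d-4}w_j$.

The coefficient of $x_j^2$ in $P^2$ is $(\partial_jP)^2$, so
$$u_j=\sum_{\mu:\,\mu_j=2}x^{\mu-2e_j}f_{Q_\mu}.$$
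This is homogeneous of degree $2r-2$ in $x$. Its orthogonal projection onto Hermite degree $2r-2$ is therefore $\sum_{\mu_j=2}\mathrm{He}_{\mu-2e_j}f_{Q_\mu}$. It follows that
$$\|h\|_2^2\le\sum_j\sum_{\mu:\,\mu_j=2}\mu!\,\|f_{Q_\mu}\|_2^2\le2\sum_j\|u_j\|_2^2 .$$
By (7),
$$\|h\|_2\le2\Lambda^{4d-4}\sqrt{r/k}.\tag{9}$$

**Step 3: the Wick square controls a high moment.** Put $p=f_{P(x)}$ and $\tilde p=N_\lambda p$. By (5) and (8), pointwise in $(x,\psi)$,
$$p^2\le f_{P^2}\le h+\sum_{T\neq\emptyset}f_{(\partial_TP)^2}\le h+N_{1/\lambda}\Big[\sum_{T\ne\emptyset}(\partial_T\tilde p)^2\Big].$$
Take $L_{q/2}$ norms with $q=\Lambda^{2d}$. The operator $N_{1/\lambda}$ is a contraction. Apply Lemma 7 for each fixed $\psi$, and then Lemma 5 for each fixed $x$. This yields
$$\|p\|_q^2\le\|h\|_{q/2}+\frac{3r^22^r\Lambda^{2(d-r)}}{q}\,\|p\|_q^2 .$$
Since $\Lambda\ge12$, the last coefficient is at most $3r^2/72^r\le1/2$. Thus $\|p\|_q^2\le2\|h\|_{q/2}$.

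By (4) and (7), $\|p\|_q^2\ge\|p\|_2^2\ge\Lambda^{-d}$. Lemma 6 and (9) now give
$$\Lambda^{-d}\le2(\Lambda^2q)^d\|h\|_2\le4\Lambda^{2d^2+6d-4}\sqrt{r/k}.$$
Hence $k\le16r\Lambda^{4d^2+14d-8}\le d\Lambda^{4d^2+14d}$. ∎

*Proof of Theorem 1.* For $J\subseteq[n]$ let
$$r(J)=\max\{|\operatorname{supp}s\setminus J|:\hat A(s)\ne0\}.$$
Suppose $r=r(J)\ge1$. Expand in the sites outside $J$:
$$A=\sum_{|t|\le r}A_t\otimes\sigma_t .$$
Each $A_t$ is a Hermitian operator on $J$ of degree at most $d-|t|$.

Among the strings $t$ with $|t|=r$ and $A_t\ne0$, choose a maximal family with pairwise disjoint supports $M_1,\dots,M_k$. Let $V=\bigcup_iM_i$. The chosen strings assign a nonzero letter $a_j$ to each $j\in V$. For $S\subseteq V$, let $a_S$ be the string with these letters on $S$ and zeros elsewhere. Put $P_S=A_{a_S}$ for $|S|=r$.

Let $U\subseteq V$ have size $2r$. If $|t|,|t'|\le r$ and $\sigma_t\sigma_{t'}$ has a nonzero component along $\sigma_{a_U}$, then the two supports cover $U$. They must therefore partition $U$, so $t=a_S$ and $t'=a_{U\setminus S}$ for some $S$. Thus the coefficient of $\sigma_{a_U}$ in $A^2$ is the sum in (6). It vanishes because $A^2=I$.

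Proposition 8 gives $|V|\le d^2\Lambda^{4d^2+14d}$. By maximality, $r(J\cup V)\le r-1$.

Starting from $J=\emptyset$, we reach $r(J)=0$ after at most $d$ such steps. Then $J$ contains all active sites, and $|J|\le d^3\Lambda^{4d^2+14d}\le F(d)$. ∎

*Proof of Corollary 2.* For a unitary $W$, add one site and apply Theorem 1 to
$$|0\rangle\langle1|\otimes W+|1\rangle\langle0|\otimes W^*+\big(I-|0\rangle\langle0|-|1\rangle\langle1|\big)\otimes I .$$
For a Hermitian operator with $m$ eigenvalues, each spectral projection $\Pi$ is a polynomial of degree less than $m$ in that operator. Apply Theorem 1 to each $2\Pi-I$. ∎

**Remark 9 (block-transversal operators).** Suppose the sites split into $d$ blocks, and every string occurring in the quantum Boolean function $A$ meets each block at most once. Then $A$ has at most $d\Lambda^{5d}$ active sites, which is the conjectured order.

Indeed, take $J$ to be the complement of one block with $k\ge1$ active sites. Then $r=1$, and (6) gives $k$ pairwise anticommuting nonzero operators $P_j$. Normalize them so that $\|P_j\|_2=1$. By (5),
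$$\Big(\sum_jc_jf_{P_j}\Big)^2\le\sum_jc_j^2f_{P_j^2}\qquad\text{for all real }c_j .$$
Hence $\sum_jf_{P_j}^2/f_{P_j^2}\le1$ pointwise, with $0/0=0$. By Cauchy–Schwarz, Lemma 6 and (4), each summand has mean at least $\|f_{P_j}\|_1^2\ge\Lambda^{-5d}$. So $k\le\Lambda^{5d}$.

## 4. Proof of Theorem 3

From now on $K=2$. As in [JLLZ], we use the fact that derivatives of $A$ anticommute with $A$, and compare it with an upper bound on commutators. Our commutator bound is different. It comes from scalarizing in random product bases and needs no degree assumption on $A$.

For $b:\{\pm1\}^N\to\mathbb R$, let $\partial_jb=\frac12(b|_{x_j=1}-b|_{x_j=-1})$. The next lemma adapts the coordinate-by-coordinate repair used in Lipschitz testing [JR].

**Lemma 10.** For any numbers $\eta_j\ge0$ there is a function $b'$ with $|\partial_jb'|\le\eta_j$ for all $j$ and
$$\|b-b'\|_1\le\sum_jv_j(b),\qquad\text{where } v_j(b)=\mathbb E(|\partial_jb|-\eta_j)_+ .$$

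*Proof.* Let $R_ib=\mathbb E_{x_i}b+x_i\,\mathrm{cl}(\partial_ib)$, where $\mathrm{cl}$ truncates to $[-\eta_i,\eta_i]$. Then $v_i(R_ib)=0$ and $\|R_ib-b\|_1=v_i(b)$.

For any reals $z,z'$ we have $\mathrm{cl}(z)-\mathrm{cl}(z')=\alpha(z-z')$ for some $\alpha\in[0,1]$. Hence, on each square with directions $i\ne j$, the operator $R_i$ changes the two values of $\partial_jb$ by a doubly stochastic matrix with entries $(1\pm\alpha)/2$. By convexity, $v_j(R_ib)\le v_j(b)$. Take $b'=R_N\cdots R_1b$. ∎

Fix $A$ and $J$. Write
$$I_j=\mathrm{Inf}_j(A),\qquad \mathcal I=\sum_{j\notin J}I_j,\qquad \kappa=\Big(\sum_{j\notin J}I_j^{3/2}\Big)^{1/6}.$$

**Lemma 11.** If $B$ is Hermitian, has degree at most $m$, and has no active qubit in $J$, then
$$\|[A,B]\|_2\le3\cdot4^m\kappa\,\|B\|_2 .$$

*Proof.* Fix $a\in\{1,2,3\}^{J^c}$. Let $\Pi_x$, for $x\in\{\pm1\}^{J^c}$, be the joint spectral projections of the single-qubit Paulis $\sigma^{(j)}_{a_j}$, $j\notin J$.

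First suppose $B=\sum_xb(x)\Pi_x$. Since $A$ is unitary, $\pi(x,y)=\|\Pi_xA\Pi_y\|_2^2$ is a probability distribution with both marginals uniform. Moreover,
$$\|[A,B]\|_2^2=\mathbb E_\pi\big(b(x)-b(y)\big)^2 .$$
Applied to $b(x)=x_j$, this identity gives $\pi(x_j\ne y_j)=\frac14\|[A,\sigma^{(j)}_{a_j}]\|_2^2\le I_j$.

Put $\Delta=b(x)-b(y)$. By Lemma 10,
$$\|\Delta\|_1\le2\sum_j\big(v_j(b)+\eta_jI_j\big).$$
Choose $\eta_j=I_j^{-1/4}\|\partial_jb\|_4$, or $\eta_j=\|\partial_jb\|_\infty$ if $I_j=0$. Since $(|z|-\eta)_+\le z^4/\eta^3$ for $\eta>0$,
$$\|\Delta\|_1\le4\sum_jI_j^{3/4}\|\partial_jb\|_4\le4\kappa^3\,3^{m/2}\sqrt m\,\|b\|_2 .$$
The last step uses Cauchy–Schwarz, Bonami's inequality, and $\sum_j\|\partial_jb\|_2^2\le m\|b\|_2^2$. Bonami's inequality also gives $\|\Delta\|_4\le2\cdot3^{m/2}\|b\|_2$. Therefore
$$\|[A,B]\|_2\le\|\Delta\|_1^{1/3}\|\Delta\|_4^{2/3}\le2^{4/3}m^{1/6}3^{m/2}\kappa\|B\|_2.\tag{10}$$

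For general $B$, choose $a$ uniformly at random and put
$$B_a=\sum_{s:\ s_j\in\{0,a_j\}\ \forall j\notin J}3^{|s|}\hat B(s)\sigma_s .$$
Each $B_a$ has the diagonal form just treated. Also $\mathbb E_aB_a=B$ and $\mathbb E_a\|B_a\|_2^2\le3^m\|B\|_2^2$. Averaging (10) proves the lemma, because $2^{4/3}m^{1/6}3^m\le3\cdot4^m$. ∎

*Proof of Theorem 3.* Define $\delta_{j,a}(C)=\frac i{\sqrt8}[\sigma_a^{(j)},C]$. These derivations preserve Hermiticity and do not enlarge supports. Checking on Pauli strings shows that, for Hermitian $C$ and $C'$,
$$\sum_{a=1}^3\tau\big(\delta_{j,a}(C)\,\delta_{j,a}(C')\big)=\sum_{s_j\ne0}\hat C(s)\hat C'(s).\tag{11}$$

Since $A^2=I$, each $D=\delta_{j,a}(A)$ satisfies $ADA=-D$. Hence for every $C$,
$$|\tau(DC)|=\tfrac12\big|\tau\big(D(C-ACA)\big)\big|\le\tfrac12\|D\|_2\,\|[A,C]\|_2.\tag{12}$$

Let $B$ be the part of $A$ consisting of strings that avoid $J$ and have $1\le|s|\le m$. By (11), (12), Lemma 11 and Cauchy–Schwarz,
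$$\mathrm{Inf}(B)=\sum_{j\notin J}\sum_a\tau\big(\delta_{j,a}(A)\,\delta_{j,a}(B)\big)\le\tfrac32\,4^m\kappa\sqrt{\mathcal I\cdot\mathrm{Inf}(B)} .$$
So $\|B\|_2^2\le\mathrm{Inf}(B)\le3\cdot16^m\kappa^2\mathcal I$. The strings that avoid $J$ and have $|s|>m$ carry total weight at most $\mathcal I/(m+1)$.

Let $L=\log(1/\beta)$. If $\mathcal I\ge L$, then (2) is trivial because its left side is at most $1$. Otherwise
$$\kappa^2\le(\beta^{1/2}\mathcal I)^{1/3}\le L^{1/3}e^{-L/6}.$$
Take $m=\lfloor L/36\rfloor$, so that $16^m\le e^{L/12}$. The left side of (2) is then at most
$$\frac{\mathcal I}{L}\Big(3L^{4/3}e^{-L/12}+36\Big)\le\frac{70\,\mathcal I}{L}.$$
Here the first term in parentheses is largest at $L=16$, where it is less than $32$.

For the last assertion we may assume $\mathrm{Inf}(A)>0$. Take $\beta=e^{-70\,\mathrm{Inf}(A)/\varepsilon}$ and $J=\{j:I_j>\beta\}$. Then $|J|\le\mathrm{Inf}(A)/\beta\le e^{71\,\mathrm{Inf}(A)/\varepsilon}$. ∎

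## 5. Proof of Theorem 4

**(a)** Label the qubits $0,1,\dots,n$. Choose $\theta$ with $\sin^2\theta=1/n$, and put
$$G=\theta\sum_{j=1}^nZ_j,\qquad A=Z_0\cos G+X_0\sin G .$$
The operators $Z_0$ and $X_0$ anticommute with each other and commute with $G$. So $A$ is a traceless quantum Boolean function.

Expand $e^{iG}=\prod_j(\cos\theta+i\sin\theta\,Z_j)$. This shows that, under the distribution $\hat A(s)^2$, the support of $s$ is $\{0\}\cup R$, where $R$ contains each $j\in[n]$ independently with probability $1/n$. Thus $\mathrm{Inf}(A)=2$. The weight above degree $m$ is
$$\Pr(|R|\ge m)\le\binom nmn^{-m}\le\frac1{m!}.$$
If the active set $J$ of $B$ has size at most $n/2$, then
$$\|A-B\|_2^2\ge\Pr(R\not\subseteq J)\ge1-(1-1/n)^{n/2}\ge1-e^{-1/2}>\tfrac13 .$$

**(b)** Take $m\ge5$ qubits indexed by $\mathbb Z_m$, and put $W_a=Z_aX_{a+1}$. Consecutive $W_a$ anticommute. Hence
$$\Gamma(a+t)=\cos\tfrac{\pi t}2\,W_a+\sin\tfrac{\pi t}2\,W_{a+1}\qquad(a\in\mathbb Z,\ 0\le t\le1)$$
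is an $m$-periodic path of traceless quantum Boolean functions. It is $\frac\pi2$-Lipschitz in $\|\cdot\|_2$.

Add $n$ further qubits and set
$$A=\sum_{x\in\{\pm1\}^n}\Gamma\big(m\,g(x)\big)\otimes|x\rangle\langle x|,\qquad g(x)=n^{-1/2}\sum_jx_j .$$
This is a traceless quantum Boolean function. By the Lipschitz bound, each added qubit has influence at most $3m^2/n$.

Qubit $a$ is active in $\Gamma(t)$ only when $t\in(a-2,a+1)$ modulo $m$. A standard Gaussian reduced modulo $1$ has density less than $3/2$. By the central limit theorem, $\mathrm{Inf}_a(A)\le5/m$ for large $n$. Therefore
$$\sum_j\frac{\mathrm{Inf}_j(A)}{\log(e/\mathrm{Inf}_j(A))}\le\frac5{\log(em/5)}+\frac{3m^2}{\log\big(en/(3m^2)\big)} .$$
Let $n\to\infty$, and then $m\to\infty$. ∎
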